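\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\assign}{\texttt{ASSIGNMENT}}
\newcommand{\genball}{\texttt{GenBALL-INT}}
\newcommand{\ballint}{\texttt{BALL-INT}}

\title{Constrained Clustering, One Center at a Time:\\
A Short Proof of the EPAS for Bounded Scatter Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

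\begin{document}
\maketitle

\begin{abstract}
Bhore, Gadekar and Inamdar (2025) proved that a broad family of constrained $(k,z)$-clustering problems, among them capacitated, matroid, fault-tolerant and fair clustering, have efficient parameterized approximation schemes (EPASes) in metrics of bounded scatter dimension. Their algorithm is a recursive search that repairs a current solution until its cost is close to a guess of the optimum.

We give a short proof of their theorem, with the same running time, in which there is no search to analyze. It rests on one lemma about a single facility: a few of its distances to the coreset, rounded up, suffice to obtain a center that is almost as close to \emph{every} coreset point. The lemma involves no costs, weights or assignments, and it follows directly from the definition of scatter dimension and the triangle inequality. The algorithm tries every $k$-tuple of these short descriptions and keeps the best result.
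\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In $k$-Median and $k$-Means, one opens $k$ centers and pays for the distance, or squared distance, from each client to the center that serves it. Many applications add side conditions. A center may have limited capacity, a cluster may have to represent several groups fairly, or the open centers may have to be independent in a matroid. Under conditions of the first two kinds a client need not be served by its nearest center, and many arguments for the classical problems stop working.

\paragraph{EPASes for (Constrained) Clustering.}
An \emph{efficient parameterized approximation scheme} (EPAS) finds a $(1+\eps)$-approximate solution in time $h(k,\eps)$ times a polynomial in the input size. Under Gap-ETH, $k$-Median has no EPAS in general metrics~\cite{CGK19}. In continuous Euclidean space, EPASes have long been known for the classical objectives~\cite{BHI02,KSS10}, and more recently under constraints~\cite{DX20,BJK18,CL19,BFS24}.

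Abbasi et al.~\cite{ABB23} introduced the \emph{scatter dimension} and showed that a bound on it, or on its algorithmic variant, yields EPASes for nearest-center objectives. This covers doubling, planar, bounded-treewidth and continuous Euclidean metrics and, by Bourneuf and Pilipczuk~\cite{BP25}, all minor-free metrics. Bhore, Gadekar and Inamdar~\cite{BGI25} then extended the approach to constrained problems that have small coresets. They keep the iterative refinement of~\cite{ABB23}, and much of their proof is spent on controlling the interaction between a changing solution and an optimal assignment. This suggests the following question.

\begin{question}\label{q}
\emph{Can the EPAS for constrained clustering be derived from a property of the metric that concerns one center and says nothing about assignments?}
\end{question}

\subsection{Problem Formulation}\label{sec:problem}

An instance $\cI$ of \emph{constrained $(k,z)$-Clustering} consists of a finite set $P$ of weighted clients, a set $F$ of facilities, a metric $d$ on $P\cup F$, an integer $k$, and the constraints. The exponent $z\ge1$ is fixed. We write center sets as tuples $X=(x_1,\dots,x_k)\in F^k$. An \emph{assignment} of a weighted set $Z\subseteq P$ is a map $f\colon Z\times[k]\to\mathbb{R}_{\ge0}$ that distributes the weight of each client among the $k$ clusters. Its cost is
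\[
\cost(Z,X,f)=\sum_{p\in Z}\sum_{i\in[k]} f(p,i)\,d(p,x_i)^z .
\]
\emph{Center constraints} say which tuples $X$ are feasible, and \emph{assignment constraints} say which $f$ are feasible for $X$. Let $\cost(Z,X)$ be the least cost of a feasible assignment, or $\infty$ if $X$ is infeasible or has none. The goal is a feasible solution of cost $\opt=\min_X\cost(P,X)$, which we assume is finite.

\subsection{Scatter Dimension vs.\ Algorithmic Scatter Dimension}\label{sec:vs}

Both notions limit how often a center that is close to all earlier clients can be refuted by a new client that is far from it. The scatter dimension allows arbitrary centers. The algorithmic scatter dimension allows only the centers produced by a particular algorithm.

The main theorem of~\cite{BGI25} is stated informally for the first notion and formally for the second. In its proof, the algorithmic bound is applied to the subroutine that actually selects the centers. We prove the theorem under either hypothesis: a bound on the scatter dimension, with any subroutine, or a bound on the algorithmic scatter dimension of the subroutine in use. A bound for some unrelated algorithm is not enough. The difficulty is discussed in~\cite[Section~1.4.2]{BGI25}, and Section~\ref{sec:remarks} shows that this reading is false under Gap-ETH.

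\subsection{Our Contributions}

We answer Question~\ref{q} affirmatively and obtain a short proof of the following theorem. A problem is \emph{well constrained} if it has a small coreset, a subroutine that assigns clients to given centers, and a subroutine that finds feasible centers subject to distance bounds; see Section~\ref{sec:setup}.

\begin{theorem}[\cite{BGI25}; informal version of Theorem~\ref{thm:main}]
Well Constrained $(k,z)$-Clustering has an EPAS in metrics of bounded scatter dimension. The EPAS is deterministic whenever the coreset construction is.
\end{theorem}

We obtain both running time bounds of~\cite{BGI25}, and we treat all $z\ge 1$ at once. The whole proof is Section~\ref{sec:analysis}. It uses no result from~\cite{BGI25}, from~\cite{ABB23}, or from any other paper.

\subsection{Technical Overview}

\subsubsection{Our Techniques}

Fix one facility $o$ and a coreset $Y$. Suppose we knew all distances $d(p,o)$, $p\in Y$, rounded up to powers of $1+\delta$. We could then ask for a center $x$ that obeys these bounds, and $x$ could take over the clients of $o$, whichever they are, at almost the same cost. There are too many such lists of distances to try them all.

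We show that a short sublist, which we call a \emph{sketch}, works just as well. To see that one exists, start with the empty list. While the center we might receive breaks some bound, add the \emph{smallest} bound that it breaks. The scatter dimension limits how often each value is added. Taking the smallest bound confines the values to a range of ratio $2/\delta$. This process is never executed. It only shows that $o$ has a sketch, and the algorithm lists all sketches.

\subsubsection{Comparison to Earlier Work}

The only other proof of the theorem that we know is the original one. There, distance bounds are derived from the algorithm's current centers. One must therefore show that every branch of the search ends, that a costly solution always offers a useful branch, and that some branch stays consistent with the optimum. We read the bounds off the optimal center, so none of these statements is needed. Table~\ref{tab} lists what is removed.

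\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.46\textwidth}|p{0.46\textwidth}|}
\hline
\textbf{Step in~\cite{BGI25}} & \textbf{In this paper}\\ \hline
Guess $\opt$ and test each solution against it & Keep the cheapest candidate\\ \hline
Recurse, and bound the depth of every branch & Count a fixed list\\ \hline
Compare assignment costs to find an unhappy client & Not needed; the key lemma has no costs\\ \hline
Prove by induction that a branch is consistent & Not needed; every bound holds for $o$ by definition\\ \hline
Guess a leader of each cluster and seed the search with it & Not needed; the smallest broken bound is taken first\\ \hline
Import two lemmas on scattering sequences & Use the definition, since radii lie on a grid\\ \hline
\end{tabular}
\caption{The two proofs compared.}\label{tab}
\end{table}

Several ideas are not ours. The framework is that of~\cite{BGI25}. So is the observation that the triangle inequality, applied through a client close to the optimal center, leaves only a bounded range of relevant radii; it builds on the leader technique of~\cite{CGK19,CL19}. Growing a small set of witnesses by repeatedly adding a violated one goes back at least to B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02}. It underlies~\cite{ABB23}, the Helly-type arguments of Fabia\'nski et al.~\cite{FPST19}, and the greedy furthest-neighbor coreset discussed by Kluk et al.~\cite{KLN26}. Candidate lists that ignore the assignment constraints appear in~\cite{DX20,BJK18}. Sketches are also related to approximate centroid sets~\cite{Mat00,CSS21} and to sample compression~\cite{LW86}. Our contribution is Lemma~\ref{lem:sketch} and the reduction of the theorem to it.

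\section{Preliminaries}\label{sec:prelims}

Let $\cM$ be a class of metric spaces $(P,F,d)$. We choose the unit of length so that every nonzero client--facility distance lies in $[1,\Delta]$. As in the running time analysis of~\cite[Section~3.3.1]{BGI25}, we assume $\Delta=|\cI|^{O(1)}$. Section~\ref{sec:remarks} explains how to interpret this when $F$ is all of Euclidean space.

A \emph{request} is a pair $(p,r)\in P\times\mathbb{R}_{\ge0}$, and $r$ is its \emph{radius}. A facility $x$ \emph{meets} a set $Q$ of requests if $d(p,x)\le r$ for all $(p,r)\in Q$. It meets $Q$ \emph{with error} $\eta$ if $d(p,x)\le(1+\eta)r$ for all $(p,r)\in Q$.

\subsection{Scatter Dimension}

We use the definitions of~\cite{ABB23} in the form adopted in~\cite{BGI25}. Let $\delta\in(0,1)$. As usual, the bound $\lambda$ is a computable function with positive integer values, available to the algorithm.

\begin{definition}[Scatter Dimension]\label{def:sd}
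A sequence of triples $(x_j,p_j,r_j)\in F\times P\times\mathbb{R}_{>0}$ is \emph{$\delta$-scattering} if, for every $j$,
\begin{enumerate}
\item[(i)] $d(p_j,x_j)>(1+\delta)r_j$, and
\item[(ii)] $x_j$ meets $\{(p_h,r_h):h<j\}$.
\end{enumerate}
The \emph{$\delta$-scatter dimension} of $\cM$ is at most $\lambda(\delta)$ if no such sequence, in any member of $\cM$, has more than $\lambda(\delta)$ triples of the same radius.
\end{definition}

\begin{definition}[Algorithmic Scatter Dimension]\label{def:asd}
Let $\cA$ be a procedure whose outputs on a request set $Q$ and an error $\eta$ are facilities that meet $Q$ with error $\eta$. Define \emph{$(\cA,\delta)$-scattering} sequences, and the \emph{algorithmic $\delta$-scatter dimension with respect to $\cA$}, as in Definition~\ref{def:sd} with (ii) replaced by
\begin{enumerate}
\item[(ii$'$)] if $j\ge 2$, then $x_j$ is a possible output of $\cA$ on $\{(p_h,r_h):h<j\}$ with error $\delta/2$.
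\end{enumerate}
\end{definition}

Such an $\cA$ is a \emph{ball intersection algorithm} if it runs in polynomial time and fails only when no facility meets $Q$. The algorithmic scatter dimension of $\cM$ is the minimum over all ball intersection algorithms.

\section{Framework}

Fix $\eps\in(0,1/2]$ and put
\[
\delta=\frac{\eps}{60z},\qquad \Lambda=\lambda(\delta).
\]
The constant $60$ is chosen only to match~\cite{BGI25}.

\subsection{Formal Setup of the Framework}\label{sec:setup}

Following~\cite[Section~3.1]{BGI25}, a problem is \emph{well constrained} if it has the following three ingredients for every accuracy. We state them at the accuracies we use.

\begin{description}
\item[Coresets.] In polynomial time one can compute a weighted set $Y\subseteq P$ such that
\begin{equation}\label{eq:coreset}
(1-\delta)\,\cost(P,X)\le\cost(Y,X)\le(1+\delta)\,\cost(P,X)\qquad\text{for all }X\in F^k .
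\end{equation}
The construction may be randomized and succeed with high probability. We let $\ell\ge2$ bound $|Y|$.

\item[Assignments.] Given $X$, the subroutine $\assign$ returns in time $T_{\mathsf A}$ a feasible assignment of $P$ of cost at most $(1+\delta)\,\cost(P,X)$, or $\bot$ if there is none.

\item[Feasible ball intersection.] Given request sets $Q_1,\dots,Q_k$, the subroutine $\genball$ returns in time $T_{\mathsf B}$ either $\bot$ or a feasible $X$ in which each $x_i$ meets $Q_i$ with error $\delta/2$. It is \emph{compatible} with assignments in the following sense. If $O=(o_1,\dots,o_k)$ is feasible and each $o_i$ meets $Q_i$, then a tuple $X$ is returned, and every assignment that is feasible for $O$ is feasible for $X$.
\end{description}

In~\cite{BGI25}, compatibility is phrased through a bijection between the two center sets. The analysis there applies it with the bijection $o_i\mapsto x_i$, which is the form above. We need it only for one optimal $O$.

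We write $\ballint_i$ for the $i$-th coordinate of $\genball$. Thus $x$ is an \emph{output of $\ballint_i$ on $Q$} if $\genball$ returns a tuple with $x_i=x$ on some input with $Q_i=Q$.

\subsection{Algorithm}

\begin{theorem}\label{thm:main}
Consider a Well Constrained $(k,z)$-Clustering problem on a class $\cM$, and suppose that
\begin{enumerate}
\item[(a)] the $\delta$-scatter dimension of $\cM$ is at most $\Lambda$, or
\item[(b)] the algorithmic $\delta$-scatter dimension of $\cM$ with respect to each $\ballint_i$ is at most $\Lambda$.
\end{enumerate}
Then Algorithm~\ref{alg} returns a feasible solution of cost at most $(1+\eps)\opt$ in time
\[
2^{O\left(\frac{k\Lambda}{\eps}\log\frac1\eps\,\log(k\ell)\right)}\cdot\poly(|\cI|)\cdot(T_{\mathsf A}+T_{\mathsf B}).
\]
If $\ell=\bigl(\frac k\eps\log|\cI|\bigr)^{O(1)}$, then the time is at most
\[
2^{O\left(\frac{k\Lambda}{\eps}\log\frac1\eps\,\log\frac{k\Lambda}{\eps}\right)}\cdot\poly(|\cI|)\cdot(T_{\mathsf A}+T_{\mathsf B}).
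\]
The algorithm succeeds whenever the coreset construction does, and it uses no other randomness.
\end{theorem}

The factor $T_{\mathsf A}+T_{\mathsf B}$ is absorbed by $\poly(|\cI|)$ when the subroutines run in polynomial time. To describe the algorithm, let
\[
R=\{0\}\cup\bigl\{(1+\delta)^j: j=0,1,\dots,\lceil\log_{1+\delta}\Delta\rceil\bigr\},
\qquad
m=\lceil\log_{1+\delta}(2/\delta)\rceil=O\bigl(\tfrac1\eps\log\tfrac1\eps\bigr).
\]

\begin{definition}[Sketch]
A \emph{sketch} is a request set of the form
\[
\bigcup_{j=0}^{m-1}S_j\times\{(1+\delta)^jr\},
\]
where $r\in R$ and each $S_j$ is a set of at most $\Lambda$ points of $Y$.
\end{definition}

\begin{algorithm}[ht]
\caption{Approximation Scheme for Well Constrained $(k,z)$-Clustering}\label{alg}
\begin{algorithmic}[1]
\State Compute the coreset $Y$.
\For{every $k$-tuple $(Q_1,\dots,Q_k)$ of sketches}
  \State $X\gets\genball(Q_1,\dots,Q_k)$
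  \State If $X\neq\bot$ and $\assign(X)$ returns an assignment $f$, record $(X,f)$.
\EndFor
\State \Return the cheapest recorded solution.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

We first count the iterations (Lemma~\ref{lem:time}), then show that every facility has a sketch (Lemma~\ref{lem:sketch}), and finally deduce the theorem.

\subsubsection{Running time}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} runs within the time bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Each iteration calls each subroutine at most once. There are at most $|R|(\ell+1)^{\Lambda m}$ sketches, and $|R|\le\frac3\delta(1+\ln\Delta)$. We use the inequality $u^t\le t^te^u$, which follows from $u/t\le e^{u/t}$. With $u=1+\ln\Delta$ and $t=k$, it bounds the number of iterations by
\[
|R|^k(\ell+1)^{k\Lambda m}\le e\Delta\,(3k/\delta)^k(\ell+1)^{k\Lambda m}=\Delta\cdot2^{O(k\Lambda m\log(k\ell))}.
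\]
This is the first bound. If $\ell+1\le(\frac k\eps\ln|\cI|)^c$ for a constant $c$, take $u=\ln|\cI|$ and $t=ck\Lambda m$. Then $(\ell+1)^{k\Lambda m}\le(kt/\eps)^t\,|\cI|$, which gives the second bound.
\end{proof}

\subsubsection{Correctness}

\begin{lemma}[Sketch Lemma]\label{lem:sketch}
Assume (a) or (b). For every $o\in F$ and $i\in[k]$ there is a sketch $Q$, met by $o$, such that every output $x$ of $\ballint_i$ on $Q$ satisfies
\[
d(p,x)\le e^{3\delta}\,d(p,o)\qquad\text{for all }p\in Y .
\]
\end{lemma}

\begin{proof}
For $p\in Y$, let $\rho(p)$ be the least element of $R$ that is at least $d(p,o)$, so that $\rho(p)\le(1+\delta)d(p,o)$. Let $q\in Y$ minimize $\rho$, and put $r=\rho(q)$. If $r=0$, take $Q=\{(q,0)\}$; every output on $Q$ is at distance $0$ from $q$, and hence from $o$. So assume $r>0$.

Say that $x$ \emph{misses} $p$ if $d(p,x)>(1+2\delta)\rho(p)$. Start with $Q=\emptyset$. As long as some output $x$ of $\ballint_i$ on $Q$ misses a point of $Y$, choose among the points missed by $x$ a point $p$ with the smallest $\rho(p)$, and add $(p,\rho(p))$ to $Q$.

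\smallskip\noindent\emph{Each radius is used at most $\Lambda$ times.}
Let $(x_j,p_j)$ be the pair chosen in step $j$. The triples $(x_j,p_j,\rho(p_j))$ form a $(\ballint_i,\delta)$-scattering sequence, which settles case (b). The triples $(x_j,p_j,(1+\frac\delta2)\rho(p_j))$ form a $\delta$-scattering sequence, because $x_j$ meets the earlier requests with error $\frac\delta2$ and $1+2\delta\ge(1+\delta)(1+\frac\delta2)$. This settles case (a). Since $R$ is finite, the process stops.

\smallskip\noindent\emph{All radii lie in $[r,2r/\delta)$.}
Let $(x,p)$ be a chosen pair with $\rho(p)>r$. By the choice of $p$, the facility $x$ does not miss $q$. Hence
\[
(1+2\delta)\rho(p)<d(p,x)\le d(p,o)+d(o,q)+d(q,x)\le\rho(p)+r+(1+2\delta)r\le\rho(p)+4r,
\]
and so $\rho(p)<2r/\delta$.

\smallskip
Thus every radius is $(1+\delta)^jr$ for some $0\le j<m$, and the final $Q$ is a sketch. It is met by $o$ because $d(p,o)\le\rho(p)$. No output $x$ on $Q$ misses any $p\in Y$, so $d(p,x)\le(1+2\delta)(1+\delta)d(p,o)\le e^{3\delta}d(p,o)$.
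\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:time} gives the running time, and every recorded solution is feasible. Let $O=(o_1,\dots,o_k)$ be optimal, and let $Q_i$ be the sketch that Lemma~\ref{lem:sketch} provides for $o_i$ and $i$. Consider the iteration for $(Q_1,\dots,Q_k)$. By compatibility, it obtains a tuple $X$ for which every feasible assignment of $Y$ to $O$ remains feasible. By the lemma, replacing $O$ with $X$ multiplies each term of the cost by at most $e^{3z\delta}$. Hence $\cost(Y,X)\le e^{3z\delta}\cost(Y,O)$. Applying~\eqref{eq:coreset} to $X$ and to $O$, we see that this iteration records a solution of cost at most
\[
(1+\delta)\,\cost(P,X)\le\frac{1+\delta}{1-\delta}\,\cost(Y,X)\le\frac{(1+\delta)^2}{1-\delta}\,e^{3z\delta}\,\opt\le e^{7z\delta}\,\opt\le(1+\eps)\,\opt .\qedhere
\]
\end{proof}

\section{Applications of the Framework}

Theorem~\ref{thm:main} can be used with the coresets and assignment subroutines collected in~\cite[Section~4]{BGI25}. We recall the versions of $\genball$ given there, to confirm that they are compatible in our sense. Nothing in this section is needed for the proof above.

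\subsection{Constrained Center Selection}

Let $F$ be finite and assume (a). By color coding, at the price of $2^{O(k)}\log|F|$ repetitions, we may assume that $F$ is partitioned into $F_1,\dots,F_k$, that feasible tuples have $x_i\in F_i$, and that the optimum is unchanged. Let $C_i$ be the set of facilities in $F_i$ that meet $Q_i$. If $O$ is as in the compatibility condition, then $o_i\in C_i$.

For \emph{capacitated} clustering, take a facility $x_i\in C_i$ of largest capacity. It can serve any load that $o_i$ serves. For \emph{fault-tolerant} clustering, take any $x_i\in C_i$. For \emph{matroid} clustering, use matroid intersection to find an independent set with one element from each $C_i$; one exists because $O$ is such a set. In the last two problems the assignment constraints do not depend on the chosen centers, so compatibility holds.

\subsection{Unconstrained Center Selection}

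In \emph{fair} and in \emph{vanilla} clustering, all tuples are feasible and the assignment constraints do not depend on the centers. Repeated centers are harmless, since a union of fair clusters is fair. We may therefore compute each $x_i$ from $Q_i$ with the ball intersection algorithm that attains the algorithmic scatter dimension of $\cM$. Then compatibility holds, and a bound on that dimension gives (b). For vanilla clustering, \cite{BGI25} also give a separate randomized variant that removes $\Lambda$ from the last logarithm in the running time. We do not reprove that refinement.

\subsection{Additional Remarks}\label{sec:remarks}

\paragraph{Continuous Euclidean space.}
The proof uses the range $[1,\Delta]$ only for the centers of the solution $O$ that we compare against. Suppose that $F$ is a Euclidean space, that center selection is unconstrained as above, and that nonzero distances \emph{between clients} lie in $[1,\Delta]$. Project each optimal center onto the convex hull of $P$, which increases no distance to a client. If a center $o$ is then within $\delta/2$ of a client $q$, move it to $q$. A client $p$ located elsewhere has $d(p,o)\ge1/2$, and so $d(p,q)\le(1+\delta)d(p,o)$. We obtain a tuple of cost at most $e^{z\delta}\opt$ whose nonzero distances to the clients lie in $[\delta/2,\Delta]$. Start the grid $R$ at $\delta/2$ and compare against this tuple. The same proof gives the ratio $e^{8z\delta}\le1+\eps$ within the same time bounds.

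\paragraph{The algorithmic bound must concern the subroutine in use.}
Manurangsi~\cite{Man20} proved that, under randomized Gap-ETH and for every constant $\gamma>0$, no algorithm running in FPT time in $k$ approximates Max $k$-Coverage within $1-1/e+\gamma$, even when some $k$ sets cover all $n$ elements.

Given such an instance, let the clients be the elements, and let the facilities be the sets together with an extra facility $x_0$. Put $d(p,S)=1$ if $p\in S$ and $d(p,S)=3$ otherwise, and put $d(p,x_0)=1$ for all $p$. Place any two clients, and any two facilities, at distance $2$. This is a metric. Consider the ball intersection algorithm that returns $x_0$ if all radii are at least $1$ and fails otherwise. A request that refutes $x_0$ has radius below $1$, so scattering sequences for this algorithm have length at most $2$. These metrics therefore have algorithmic scatter dimension at most $2$.

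Now consider $k$-Median with the center constraint that $x_0$ may not be opened. It is well constrained: use the coreset of Chen~\cite{Che09}, of size polynomial in $k$, $1/\eps$ and $\log|\cI|$, together with nearest-center assignment and exhaustive search over $F\setminus\{x_0\}$. A solution that leaves $u$ elements uncovered costs $n+2u$. Hence a $\frac32$-approximation covers at least $\frac34n>(1-\frac1e)n$ elements, and an EPAS would contradict Manurangsi's theorem. So in~(b) one cannot replace $\ballint_i$ by an arbitrary ball intersection algorithm for $\cM$.

\end{document}
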